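\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\nonedge}{\mathsf{nonedge}}
\newcommand{\nondeg}{\mathsf{nondeg}}
\DeclareMathOperator{\capa}{cap}
\newcommand{\Part}{$(\mu,p,q)$-\textup{\textsc{Partition}}}
\newcommand{\Clus}{$(\mu,p,q)$-\textup{\textsc{Cluster}}}
\newcommand{\Pack}{\textup{\textsc{Packing Problem}}}
\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.88\linewidth}{#1\par\smallskip
\noindent\begin{tabularx}{\linewidth}{rX}Input: & #2\\ Find: & #3\end{tabularx}}}\end{center}}

\title{Clustering with Local Restrictions by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

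\begin{document}
\maketitle

\begin{abstract}
The \Part\ problem asks to divide the vertices of a graph into clusters, each of measure $\mu$ at most $p$ and with at most $q$ outgoing edges. Lokshtanov and Marx solved it in deterministic time $2^{O(q)}n^{O(1)}$ for three measures: the number of vertices, the number of nonedges, and the largest number of non-neighbors of a vertex. Their proof samples important separators at random, derandomizes the sampling, and then solves an auxiliary problem by a separate dynamic program for each measure. We replace these three steps by one recurrence for a ratio of generating functions. For the first two measures, the resulting running time is $6^qn^{O(1)}$. The same recurrence also gives their $2^{O(p)}n^{O(1)}$ bounds.
\end{abstract}

\section{Introduction}

In graph clustering, edges record which objects are similar, and the aim is to split the objects into groups that are cohesive and have little to do with each other. Correlation clustering~\cite{BBC} judges a partition by its total error. One can instead ask that every single cluster be good~\cite{HLNPT,LM}. Given a measure $\mu$ on vertex sets and integers $p,q\ge0$, the \Part\ problem asks for a partition of an $n$-vertex graph in which every class $C$ has $\mu(C)\le p$ and at most $q$ outgoing edges. We consider three measures:
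\begin{itemize}
\item $\size(C)=|C|$;
\item $\nonedge(C)$, which counts the nonadjacent pairs of vertices in $C$;
\item $\nondeg(C)$, the largest number of non-neighbors that a vertex of $C$ has among the other vertices of $C$.
\end{itemize}

The main theorem of Lokshtanov and Marx~\cite{LM} states that all three problems have deterministic $2^{O(q)}n^{O(1)}$ time algorithms, with $p$ part of the input. Their proof starts with two short observations. It is enough to find a cluster containing a given vertex, and the complement of a minimal such cluster is a union of disjoint, nonadjacent \emph{important sets}, which are the sets cut off by important separators. These sets can be listed, but they overlap, and the difficulty is to choose compatible ones. In~\cite{LM} this takes three further steps. Random sampling of important separators~\cite{MR} leads to the so-called Satellite Problem. The sampling is derandomized with one splitter for each boundary size. Finally, the Satellite Problem is solved by three dynamic programs, one of which also needs color coding and bipartite matching. The textbook account of the case $\mu=\size$ uses random sampling as well~\cite[Chapter~8]{book}.

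We keep the two observations, and replace the three steps by \emph{counting} the compatible choices. Choosing an important set $X$ forbids all of $X$ and its neighborhood, which may be a large part of the graph. However, if we forbid only the neighborhood, which has at most $q$ vertices, then the generating function factors into a part inside $X$ and a part outside. The inside part is known by induction, so we can divide by it. This gives the recurrence~\eqref{eq:main}, whose direct evaluation takes single-exponential time.

The measure enters only through a few additive statistics. For $\size$ and $\nonedge$ we obtain time $6^qn^{O(1)}$, with no probabilistic estimate and no hashing. For $\nondeg$ we use a standard perfect hash family once, as does the corresponding dynamic program in~\cite{LM}. The recurrence also replaces the color coding and the three dynamic programs behind the $2^{O(p)}n^{O(1)}$ algorithms of~\cite{LM}. Everything that we need from that paper is proved again below, as is the bound on the number of important separators.

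The algebraic ideas that we use come from the study of partition functions. Identity~\eqref{eq:delete} is the classical recurrence for polymer systems~\cite{GK,BFP}. Recursion on ratios is the basis of Weitz's algorithm~\cite{Weitz}, and Bencs and Regts~\cite{BR} and Shao and Shi~\cite{SS} run such recursions on truncated power series. Dividing by the partition function of an interior, and computing these functions from the inside out, is a device of Pirogov--Sinai theory that was made algorithmic by Helmuth, Perkins, and Regts~\cite{HPR}. Our contribution is to show that important sets satisfy the conditions that make such a recursion fast, and that this settles the clustering problems.

The closest work on cut problems is that of Kumabe~\cite{Kumabe} and of Anand, Kipouridis, and W\c{e}grzycki~\cite{AKW}, who recently combined power series with important separators to solve \textsc{Minimum Bisection} in single-exponential time. Kumabe also treats \textsc{Matching Cut} by coloring the endpoints of the cut before counting, much as we do for $\nondeg$. These algorithms count \emph{all} small cuts with a prescribed number of vertices on one side. To do so, they construct an unbreakable tree decomposition and run a dynamic program over it, with formal logarithms and inclusion--exclusion in the bags. Since our measures are monotone, we need to count only unions of important sets, and none of this machinery is required.

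\section{Clustering and uncrossing}\label{sec:uncross}

Let $G=(V,E)$ be an undirected graph with $n$ vertices. Parallel edges are allowed until Section~\ref{sec:p}; in their presence, $n^{O(1)}$ stands for a polynomial in the size of $G$. For $X\subseteq V$, let $N(X)$ consist of the vertices outside $X$ that have a neighbor in $X$, and let $N[X]=X\cup N(X)$. We write $X+u$ and $X-u$ for adding and removing one element. A vertex set is \emph{connected} if it is nonempty and induces a connected graph. The \emph{components} of a vertex set are its maximal connected subsets.

Let $\Delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\Delta(X)|$. Comparing the contribution of each edge to the two sides gives the submodular and posimodular inequalities
\[
d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y),\qquad
d(X)+d(Y)\ge d(X\setminus Y)+d(Y\setminus X).
\]
Throughout, $\mu$ is one of the three measures above. Each is \emph{monotone}: it cannot increase when we pass to a subset. A \emph{cluster} is a set $C$ with $\mu(C)\le p$ and $d(C)\le q$.

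\problem{\Clus}{A graph $G$, integers $p,q\ge 0$, and a vertex $v$.}{A cluster that contains $v$, if there is one.}

\begin{lemma}[\cite{LM}]\label{lem:uncross}
Any $n$ clusters that cover $V$ can be turned into a partition of $V$ into clusters in polynomial time.
\end{lemma}
\begin{proof}
Suppose that two of the clusters, $C$ and $D$, intersect. By posimodularity we may assume that $d(C\setminus D)\le d(C)$. Then $C\setminus D$ is a cluster by monotonicity. Replacing $C$ by $C\setminus D$ preserves the union and lowers the total size. After at most $n^2$ such steps the clusters are disjoint, and we drop the empty ones.
\end{proof}

Thus \Part\ reduces to solving \Clus\ for every vertex. From now on, $v$ is fixed. We assume that $G$ is connected, since a cluster can be intersected with the component of $v$. A \emph{minimal cluster} is one that is inclusionwise minimal among the clusters containing $v$.

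\section{Parameterization by $q$}\label{sec:q}

This section proves the main theorem of Lokshtanov and Marx in the following form.

\begin{theorem}\label{thm:q}
\Part\ can be solved deterministically in time $6^qn^{O(1)}$ for $\mu\in\{\size,\nonedge\}$, and in time $2^{O(q)}n^{O(1)}$ for $\mu=\nondeg$.
\end{theorem}

We reduce \Clus\ to a problem that does not mention $\mu$. Let $\X$ be a family of connected sets in a graph $H$. A \emph{packing} is a set $U\subseteq V(H)$, possibly empty, all of whose components belong to $\X$. Each member of $\X$ has a cost and a label. The cost $c(U)$ and the label $\ell(U)$ of a packing are obtained by summing over its components.

\problem{\Pack}
{A graph $H$ with at most $n$ vertices, an integer $k\ge0$, a target $b\in\mathbb{Z}_{\ge0}^r$, and a family $\X$ of connected sets with costs $c(X)\in\{1,\dots,k\}$ and labels $\ell(X)\in\mathbb{Z}_{\ge0}^r$, such that\newline
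(P1)\quad $|N_H(X)|\le c(X)$ for every $X\in\X$, and\newline
(P2)\quad $\sum_{X\in\X:\,u\in X}4^{-c(X)}\le1$ for every vertex $u$.}
{A packing $U$ with $c(U)\le k$ and $\ell(U)=b$, if there is one.}

We write $B=\prod_{i=1}^r(b_i+1)$. Conditions (P1) and (P2) remain true if sets are removed from $\X$. Section~\ref{sec:important} supplies the family $\X$, Section~\ref{sec:reduce} supplies the labels, and Section~\ref{sec:solve}, which is the heart of the proof, solves the \Pack. We assume that $1\le q\le|E|$, since otherwise it suffices to test $V$ and $\{v\}$.

\subsection{Important sets}\label{sec:important}

The two lemmas of this subsection are known. The first is the bound on important separators~\cite{Marx,CLL}, in the weighted form given in~\cite{LM}, and we prove it by the usual branching. Recall Kraft's inequality: the sum of $2^{-\mathrm{depth}}$ over the leaves of a binary tree is at most $1$.

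\begin{definition}
A connected set $X\subseteq V-v$ is \emph{important} if $d(Y)>d(X)$ whenever $X\subsetneq Y\subseteq V-v$.
\end{definition}

\begin{lemma}\label{lem:important}
For every $u\in V-v$, the sum of $4^{-d(X)}$ over the important sets $X$ containing $u$ is at most~$1$. The important sets with $d(X)\le q$ can be listed in time $4^qn^{O(1)}$.
\end{lemma}
\begin{proof}
For $F\subseteq E$, let $d_F(Y)=|\Delta(Y)\setminus F|$; this is the cut function of $G-F$. For nonempty $A\subseteq V-v$, let $\lambda(A,F)$ be the minimum of $d_F(Y)$ over $A\subseteq Y\subseteq V-v$. By submodularity there is a unique maximal minimizer $K(A,F)$, and one maximum flow computation finds it.

Build a binary tree of pairs $(A,F)$ with root $(\{u\},\emptyset)$. At a node $(A,F)$, let $K=K(A,F)$. If $d_F(K)=0$, the node is a leaf and outputs $K$. Otherwise, pick an edge $e\in\Delta(K)\setminus F$, and let $x$ be its end outside $K$. The children are $(K,F+e)$ and, if $x\ne v$, also $(K+x,F)$. In the first child $\lambda$ drops by at most one. In the second it grows, by the maximality of $K$. Hence every node has depth at most $\lambda(A,F)+2|F|$.

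Let $X\ni u$ be important, and consider a node with $A\subseteq X$ and $F\subseteq\Delta(X)$; the root is one. Its depth is at most $d_F(X)+2|F|=d(X)+|F|\le2d(X)$. Since $d_F(K\cap X)\ge d_F(K)$, submodularity gives $d_F(K\cup X)\le d_F(X)$. Therefore $d(K\cup X)\le d_F(X)+|F|=d(X)$, and so $K\subseteq X$. If the node is a leaf, then $\Delta(K)\subseteq F\subseteq\Delta(X)$, and $K=X$ because $X$ is connected. Otherwise one of its children is again such a node: the first if $x\notin X$, and the second if $x\in X$.

Thus $X$ is output at depth at most $2d(X)$, and Kraft's inequality gives the bound. To list the sets, explore the tree of every $u$ to depth $2q$, and keep the connected outputs $X$ with $d(X)\le q$ and $K(X,\emptyset)=X$.
\end{proof}

\begin{lemma}[\cite{LM}]\label{lem:components}
If $C$ is a minimal cluster, then all components of $U=V\setminus C$ are important.
\end{lemma}
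\begin{proof}
Let $X$ be a component of $U$, and suppose that $X\subsetneq Y\subseteq V-v$ and $d(Y)\le d(X)$. Then
\[
d(C\setminus Y)=d\bigl((U\setminus X)\cup Y\bigr)\le d(U\setminus X)+d(X)=d(U)\le q .
\]
So $C\setminus Y$ is a cluster containing $v$, and minimality forces $Y\subseteq U$. But then $d(Y)=d(X)+d(Y\setminus X)>d(X)$, as $G$ is connected. This is a contradiction.
\end{proof}

\subsection{Reduction to the Packing Problem}\label{sec:reduce}

Take $H=G$ and $k=q$. Let $\X$ consist of the important sets with $d(X)\le q$, and let $c(X)=d(X)$. The costs are positive because $G$ is connected, (P1) is clear, and (P2) is Lemma~\ref{lem:important}. Every packing $U$ avoids $v$ and satisfies $d(V\setminus U)=c(U)$. By Lemma~\ref{lem:components}, the complement of a minimal cluster is a packing of cost at most $q$. It remains to choose labels that control $\mu(V\setminus U)$.

\begin{lemma}\label{lem:nonedge}
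For $\mu\in\{\size,\nonedge\}$, \Clus\ reduces in time $4^qn^{O(1)}$ to $n^{O(1)}$ instances of the \Pack\ with $k=q$, $r=2$, and $B=n^{O(1)}$.
\end{lemma}
\begin{proof}
Let $m(X)$ be the number of adjacent pairs with at least one vertex in $X$, and put $\ell(X)=(|X|,m(X))$. Distinct components are nonadjacent, so every packing has $\ell(U)=(|U|,m(U))$. This label determines
\[
\size(V\setminus U)=n-|U|\quad\text{and}\quad\nonedge(V\setminus U)=\binom{n-|U|}{2}-m(V)+m(U).
\]
Try every target in $\{0,\dots,n\}\times\{0,\dots,n^2\}$ for which the relevant value is at most $p$.
\end{proof}

For $\nondeg$, each vertex of the cluster can afford to lose only a certain number of neighbors. We keep track of these losses by color coding~\cite{AYZ}.

\begin{proposition}[\cite{NSS}]\label{prop:hash}
In deterministic time $2^{O(q)}n^{O(1)}$ one can construct a family of maps $V\to\{1,\dots,q\}$ such that every set of at most $q$ vertices is mapped injectively by some member.
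\end{proposition}

\begin{lemma}\label{lem:nondeg}
For $\mu=\nondeg$, \Clus\ reduces in time $2^{O(q)}n^{O(1)}$ to $2^{O(q)}n^{O(1)}$ instances of the \Pack\ with $k=q$, $r=q+2$, and $B\le2^q(n+1)^2$.
\end{lemma}
\begin{proof}
Try every size $s\in\{1,\dots,n\}$ of the cluster, and let $\capa(x)=|N(x)|-(s-1-p)$. A set $V\setminus U$ of size $s$ has $\nondeg(V\setminus U)\le p$ if and only if
\begin{equation}\label{eq:cap}
|N(x)\cap U|\le\capa(x)\qquad\text{for all }x\notin U.
\end{equation}
Let $L=\{x:\capa(x)<0\}$. Try every map $h$ from Proposition~\ref{prop:hash}, and each of the at most $4^q$ vectors $a\in\mathbb{Z}_{\ge0}^q$ with $\sum_ia_i\le q$. Keep only those $X\in\X$ for which $a_{h(x)}\le\capa(x)$ holds for all $x\in N(X)$. Put
\[
t_i(X)=\sum_{x\in N(X):\,h(x)=i}|N(x)\cap X|,\qquad
\ell(X)=\bigl(|X|,\,|X\cap L|,\,t_1(X),\dots,t_q(X)\bigr).
\]
Each coordinate is additive over components, so the same formula gives the label of a packing. The target is $b=(n-s,|L|,a_1,\dots,a_q)$. The bound on $B$ follows from $a_i+1\le2^{a_i}$.

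Let $U$ solve one of these instances. Then $|V\setminus U|=s$ and $L\subseteq U$. A vertex $x\in N(U)$ has $|N(x)\cap U|\le a_{h(x)}\le\capa(x)$, and a vertex $x\notin N[U]$ has $|N(x)\cap U|=0\le\capa(x)$. So \eqref{eq:cap} holds, and $V\setminus U$ is a cluster containing $v$.

Conversely, let $V\setminus U$ be a minimal cluster, and let $s$ be its size. Since $d(U)\le q$, some $h$ is injective on $N(U)$, and the numbers $a_i=t_i(U)$ sum to at most $q$. For $x\in N(U)$ we then have $a_{h(x)}=|N(x)\cap U|$. By \eqref{eq:cap}, all components of $U$ are kept and $L\subseteq U$. Hence $U$ solves this instance.
\end{proof}

\subsection{Solving the Packing Problem}\label{sec:solve}

\begin{lemma}\label{lem:pack}
The \Pack\ can be solved deterministically in time $6^k(n+k+r+B)^{O(1)}$.
\end{lemma}
\begin{proof}
All neighborhoods are taken in $H$. Give a packing $U$ the weight $w(U)=z^{c(U)}y^{\ell(U)}$, where $y^\ell=y_1^{\ell_1}\cdots y_r^{\ell_r}$. For $W\subseteq V(H)$, let
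\[
Z(W)=\sum_{\text{packings }U\subseteq W}w(U).
\]
We regard $Z(W)$ as a power series in $z$ over the finite ring $\mathbb{Z}[y_1,\dots,y_r]/(2^{n+1},y_1^{b_1+1},\dots,y_r^{b_r+1})$, whose elements take $(n+1)B$ bits. There are at most $2^n$ packings, so $W$ contains a solution if and only if the coefficient of $z^jy^b$ in $Z(W)$ is nonzero for some $j\le k$. Costs are positive, so $Z(W)$ has constant term $1$ and is invertible. Knowing a series \emph{to order $j$} means knowing it modulo $z^{j+1}$. Sums, products, and inverses of series with constant term $1$ can be computed to order $j$ in polynomial time from their operands to order $j$.

\emph{The recurrence.} Let $u\in W$. In the sums below, $X$ ranges over the members of $\X$ with $u\in X\subseteq W$. A packing either avoids $u$ or has a unique component containing $u$, so
\begin{equation}\label{eq:delete}
Z(W)=Z(W-u)+\sum_Xw(X)\,Z(W\setminus N[X]).
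\end{equation}
The set $(W-u)\setminus N(X)$ is the disjoint union of $X-u$ and $W\setminus N[X]$, and no edge joins these two parts. Hence
\begin{equation}\label{eq:factor}
Z\bigl((W-u)\setminus N(X)\bigr)=Z(X-u)\,Z(W\setminus N[X]).
\end{equation}
Define $R(W,u)=Z(W-u)/Z(W)$. Substituting \eqref{eq:factor} into \eqref{eq:delete} and dividing by $Z(W-u)$ gives
\begin{equation}\label{eq:main}
\frac1{R(W,u)}=1+\sum_X\frac{w(X)}{Z(X-u)}\cdot\frac{Z\bigl((W-u)\setminus N(X)\bigr)}{Z(W-u)}.
\end{equation}
The last fraction telescopes. If $N(X)\cap W=\{u_1,\dots,u_t\}$, then it equals
\[
\prod_{i=1}^tR\bigl(W\setminus\{u,u_1,\dots,u_{i-1}\},\,u_i\bigr),
\]
and $t\le c(X)$ by (P1).

\emph{Evaluating it.} Suppose that a table holds $Z(X-x)$ to order $k-c(X)$ for all $X\in\X$ with $X\subseteq W$ and all $x\in X$. We compute $R(W,u)$ to order $j\le k$ recursively by \eqref{eq:main}. Since $z^{c(X)}$ divides $w(X)$, only sets with $c(X)\le j$ contribute, and the other factors of their terms are needed only to order $j-c(X)$. By (P2), at most $4^j$ sets of cost at most $j$ contain $u$; we read them from a list for $u$ that is sorted by cost.

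Take as the unit of time a fixed polynomial in $n+k+r+B$ that suffices to process one term, excluding recursive calls. We claim that the computation takes at most $9\cdot6^j$ units. Every positive integer $c$ satisfies $c\,(2/3)^c\le8/9$. So by induction on $j$ and (P2), the time is at most
\[
4^j+\sum_{X:\,c(X)\le j}c(X)\cdot9\cdot6^{j-c(X)}\ \le\ 4^j+8\cdot6^j\sum_X4^{-c(X)}\ \le\ 9\cdot6^j.
\]
Since $Z(\emptyset)=1$, deleting the vertices of $W$ one at a time expresses $1/Z(W)$ as a product of $|W|$ ratios. Thus $Z(W)$ can be computed to order $j$ in $O(n6^j)$ units.

We fill the table in this way, in order of increasing $|X|$. This is possible because computing $Z(X-x)$ uses only the entries of sets contained in $X-x$. By (P2), the total number of units is
\[
\sum_{x\in V(H)}\ \sum_{X\in\X:\,x\in X}O\bigl(n6^{k-c(X)}\bigr)=O(n^26^k).
\]

\emph{Finding a solution.} We can now test in $O(n6^k)$ units whether a given $W$ contains a solution. If $W=V(H)$ does, go through the vertices, and delete each from $W$ if a solution remains inside. Every vertex of the final $W$ belongs to every solution contained in $W$, so $W$ is itself a solution.
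\end{proof}

Theorem~\ref{thm:q} follows by applying Lemma~\ref{lem:pack} to the instances from Lemmas~\ref{lem:nonedge} and~\ref{lem:nondeg} for every $v$, and then applying Lemma~\ref{lem:uncross}.

\section{Parameterization by $p$}\label{sec:p}

With a different family $\X$, Lemma~\ref{lem:pack} also gives the second fixed-parameter result of~\cite{LM}. As in that paper, $G$ is now simple and $q$ is part of the input.

\begin{theorem}\label{thm:p}
On simple graphs, \Part\ can be solved deterministically in time $6^pn^{O(1)}$ for $\mu=\size$, and in time $6^{3p}n^{O(1)}$ for $\mu\in\{\nonedge,\nondeg\}$.
\end{theorem}

The structural facts that we need, up to and including Lemma~\ref{lem:large}, follow the arguments of~\cite{LM}. Let $H=G-v$, and let $d_H$ be its cut function. The \emph{gain} of $X\subseteq V(H)$ is
\[
g(X)=d(\{v\})-d(X+v)=|X\cap N(v)|-d_H(X).
\]
It is additive over components, and $g(X)>0$ implies $d_H(X)<|X|$. If $U+v$ is a minimal cluster with $U\subseteq V(H)$, then every component of $U$ has positive gain, since otherwise it could be removed.

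\begin{lemma}\label{lem:small}
For every $k$, the connected sets $X\subseteq V(H)$ with $g(X)>0$ and $|X|\le k$ can be listed in time $4^kn^{O(1)}$. With costs $c(X)=|X|$, they satisfy \textup{(P1)} and \textup{(P2)}.
\end{lemma}
\begin{proof}
We have $|N_H(X)|\le d_H(X)<|X|$, which gives (P1). Grow a set from a vertex $u$ by repeatedly picking an undecided neighbor of the set in $H$ and branching on whether to add or reject it. When no such neighbor is left, output the set. In this binary tree, each of our sets $X\ni u$ is output at depth $|X|-1+|N_H(X)|\le2|X|$. Kraft's inequality gives (P2), and exploring to depth $2k$ for every $u$ gives the list.
\end{proof}

\begin{lemma}\label{lem:large}
For $\mu\in\{\nonedge,\nondeg\}$, one can list in polynomial time a family of sets that includes every minimal cluster $U+v$ with $U\subseteq V(H)$ and $|U|>3p$.
\end{lemma}
\begin{proof}
For both measures, $\nondeg(U)\le p$. Since $g(U)>0$, we have $d_H(U)<|U|$, so some $u\in U$ satisfies $N_H[u]\subseteq U$. Moreover, $|N_H[u]|\ge|U|-p$. Let $S_u$ be the set of vertices of $H$ with at most $p$ non-neighbors in $N_H[u]$. Then $U\subseteq S_u$. Each vertex of $S_u\setminus U$ sends at least $|U|-2p>|U|/3$ edges to $U$, so there are at most two such vertices. It therefore suffices to list, for every $u\in V(H)$, the sets obtained from $S_u+v$ by deleting at most two vertices of $S_u$.
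\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
We may assume that $p\le n^2$. For $\size$, let $k=p$. For the other two measures, let $k=3p$ and first test the sets from Lemma~\ref{lem:large}. In either case, it remains to find a cluster containing $v$ when there is a minimal cluster $U^*+v$ with $U^*\subseteq V(H)$ and $|U^*|\le k$. Such a set $U^*$ is a packing of cost at most $k$ for the family of Lemma~\ref{lem:small}. Use the labels
\[
\ell(X)=\bigl(|X|,\ g(X),\ |X\cap N(v)|,\ |E(H[X])|\bigr),
\]
and try every target $b\in\{0,\dots,n^2\}^4$. If a packing $U$ has label $b$, then
\[
d(U+v)=d(\{v\})-b_2,\qquad\size(U+v)=b_1+1,\qquad\nonedge(U+v)=\binom{b_1+1}{2}-b_3-b_4 .
\]
Within $U+v$, the vertex $v$ has $b_1-b_3$ non-neighbors, and a vertex $x$ in a component $X$ of $U$ has $b_1-|N(x)\cap(X+v)|$ non-neighbors. For $\nondeg$, we first discard every $X$ in which this last number exceeds $p$ for some $x\in X$.

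For each target, apply Lemma~\ref{lem:pack} and test whether the packing found, together with $v$, is a cluster. When $b=\ell(U^*)$, no component of $U^*$ is discarded, so a packing is found, and it passes the test by the formulas above. Lemma~\ref{lem:uncross} completes the proof.
\end{proof}

\end{document}
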